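\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{algorithm, algorithmic}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\def\T{^\top}

\begin{document}

\begin{center}
{\LARGE A Short Proof of Polynomial-Time Near-Optimal\\[2mm] Estimation over Type-2 Convex Bodies}

\bigskip
Claude. Autonomous unpublished manuscript
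\end{center}

\begin{abstract}
Neykov proved that a mean constrained to a well-balanced, origin-symmetric convex body $K\subset\RR^n$ can be estimated in polynomial time with squared error $O(\kappa\,T_2(K)^2)$ times the minimax rate. Here $T_2(K)$ is the type-2 constant, and $\kappa$ is the approximation factor of oracles that maximize quadratic forms over $K$ and over its intersections with Euclidean balls. We give a short, elementary proof. A Gaussian small-ball estimate bounds the risk, and a determinant bounds the running time. The resulting estimator is linear, calls only the oracle for $K$, and needs only a covariance bound on the noise. We also deduce the guarantee for Neykov's original iterative estimator, and prove his conjecture that linear projection estimators are minimax up to a polynomial in $T_2(K)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we observe $Y=\mu+\xi$, where $\xi$ is noise of level $\sigma$ and $\mu$ lies in a known convex body $K\subset\RR^n$. For ellipsoids and hyperrectangles, linear estimators have long been known to attain the minimax rate in squared Euclidean loss \cite{pinsker,dlm}. For a general convex body and Gaussian noise, the rate is $\eta^{\star2}$, where $\eta^\star$ is a critical radius defined by the local entropy of $K$ \cite{neykov-rate}. The estimator behind this characterization searches through packing sets, which can be exponentially large.

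The main theorem of Neykov \cite[Theorem 2.14]{neykov-type2} shows that for symmetric bodies of type 2 this search can be replaced by approximate \emph{quadratic form maximization} (QFM). If QFM can be solved within a factor $\overline\kappa$ over $K$ and over a sequence of intersections of $K$ with balls, then a polynomial-time estimator has risk
\begin{align}\label{eq:goal}
\EE\|\hat\mu-\mu\|_2^2\lesssim \overline\kappa\,T_2(K)^2\,\eta^{\star2}.
\end{align}
The proof passes from local to global entropy, and then to Kolmogorov widths by an inequality of Carl \cite{carl}. It approximates the widths by a semidefinite program. This reduces the error by a constant factor, so the step is repeated over many scales, with convex projections and the Hanson--Wright inequality at each scale.

\subsection*{Our contribution}

We obtain \eqref{eq:goal} with a single ridge estimator
\begin{align*}
\hat\mu=AY,\qquad A=\Sigma(\sigma^2I+\Sigma)^{-1},\qquad \Sigma\in\conv\{xx\T:x\in K\}.
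\end{align*}
The proof consists of two observations.

First, \emph{every} such $\Sigma$ gives a small variance. The Gaussian law $N(0,\Sigma)$, shrunk by a multiple of $T_2(K)$, puts most of its mass in $K$. If $\tr A$ is large, this forces $K$ to have large local entropy.

Second, \emph{some} such $\Sigma$ gives a small bias, and it is easy to find. If a point $p\in K$ has large bias, then moving $\Sigma$ towards $pp\T$ multiplies $\det(\sigma^2I+\Sigma)$ by at least $4/3$. This cannot happen many times.

None of the tools listed after \eqref{eq:goal} enters this argument, and it quotes nothing beyond textbook linear algebra and probability. The result, Theorem~\ref{thm:main}, has weaker hypotheses than the original and an explicit constant.

Since the theorem in \cite{neykov-type2} is phrased for a particular algorithm, we also derive it for that algorithm (Theorem~\ref{thm:iterative}). A reader who only wants an efficient estimator satisfying \eqref{eq:goal} can skip this part.

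\subsection{Related Work}

The use of a Gaussian law that nearly lives on $K$ to certify a linear estimator goes back to Pinsker \cite{pinsker}. The work closest to ours in method is that of Juditsky and Nemirovski \cite{jn}. They combine this idea with semidefinite duality to show that an efficiently computable linear estimator is near-minimax over ellitopes, a class that includes the bodies $\{x:\|Bx\|_p\le1\}$ with $p\geq2$. They allow indirect observations, and their logarithmic factor involves the ratio of the size of the set to the minimax risk. We avoid such a ratio by capping the eigenvalues of the covariance at $\sigma^2$ and bounding a packing number, which requires the Gaussian to lie in $K$ only with constant probability. The link between type 2, Gaussian covariances and QFM is central to Bhattiprolu, Lee and Naor \cite{bln}, who construct QFM oracles for many bodies.

Our algorithm is a regularized form of the Wynn--Fedorov method for $D$-optimal design \cite{wynn,fedorov}. That maximizing a determinant controls $\max_p p\T\Sigma^{-1}p$ is the Kiefer--Wolfowitz theorem \cite{kw}, and counting steps by the growth of the determinant follows Khachiyan \cite{khachiyan}. Regularized designs, with an effective dimension such as $\tr A$ in place of $n$, appear in work on kernel bandits \cite{ckj}.

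For other constraints, efficient near-minimax estimators are given by Neykov \cite{neykov-sym} for symmetric norm balls, and by Zhang \cite{zhang13,zhang26} for polytopes with listed vertices. The algorithm of \cite{zhang26} is also greedy, and also stops by comparing a residual with a dimension. These results do not cover general type-2 bodies, and we know of no earlier proof of \eqref{eq:goal} other than the original.

\subsection{Definitions and Notation}

Throughout, $K\subset\RR^n$ is an origin-symmetric convex body, $\rho_K$ is the norm with unit ball $K$, and $B_2$ is the Euclidean unit ball. The body is \emph{well-balanced}: we know $r,R>0$ with $rB_2\subseteq K\subseteq RB_2$. The noise level $\sigma>0$ is also known. Inequalities between symmetric matrices refer to the positive semidefinite (psd) order. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $\lesssim$ hides an absolute constant.

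\begin{definition}[Local entropy and critical radius]
Let $M(\delta,H)$ be the largest size of a subset of $H$ whose pairwise Euclidean distances exceed $\delta$. Fix a constant $c\ge4$ and put
\begin{align*}
M^{\operatorname{loc}}_K(\eta)=\sup_{\nu\in K}M\big(\eta/c,\,K\cap(\nu+\eta B_2)\big),\qquad
\eta^\star=\sup\{\eta\ge0:\eta^2/\sigma^2\le\log M^{\operatorname{loc}}_K(\eta)\}.
\end{align*}
\end{definition}

For a sufficiently large absolute constant $c$, the minimax risk under $N(0,\sigma^2I)$ noise is of order $\eta^{\star2}$ \cite{neykov-rate}. We use this fact only to interpret our bounds.

\begin{definition}[QFM oracle]
A QFM oracle for $K$ with factor $\kappa\ge1$ receives a psd matrix $X$ and a number $q\in(0,1)$, and returns a nonzero point $p=\cO_K(X)$ of $K$.\footnote{With access to $\rho_K$, as in \cite{neykov-type2}, an output that is zero or outside $K$ can be detected and replaced by $(r,0,\ldots,0)$.} The call \emph{succeeds} if
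\begin{align*}
p\T Xp\ge\kappa^{-1}\max_{x\in K}x\T Xx .
\end{align*}
Each call uses fresh randomness, succeeds with probability at least $1-q$, and takes time polynomial in the input size and $\log(1/q)$.
\end{definition}

\subsection{Geometric background: type-2 constants and Gaussian vectors}

The type-2 constant $T=T_2(K)\geq 1$ is the least number such that
\begin{align*}
\EE\rho_K^2\Big(\sum_i\epsilon_ix_i\Big)\le T^2\sum_i\rho_K^2(x_i)
\end{align*}
for all finite families $(x_i)$ in $\RR^n$, where the $\epsilon_i$ are independent uniform signs. Define
\begin{align*}
\cS(K)=\conv\{xx\T:x\in K\}.
\end{align*}
Type 2 enters only through the following standard fact:
\begin{align}\label{eq:type}
\EE\rho_K^2(G)\le T^2\qquad\text{whenever } G\sim N(0,W) \text{ and } 0\le W\le\Sigma\in\cS(K).
\end{align}
To see it, write $\Sigma=\sum_i\alpha_ix_ix_i\T$ as a convex combination with $x_i\in K$. For independent standard normal $g_i$, the vector $Z=\sum_ig_i\sqrt{\alpha_i}\,x_i$ has law $N(0,\Sigma)$. Conditioning on the $|g_i|$ and applying the type inequality to their signs gives $\EE\rho_K^2(Z)\le T^2\sum_i\alpha_i\EE g_i^2=T^2$. Finally, $Z$ has the law of $G+G'$ with $G'\sim N(0,\Sigma-W)$ independent of $G$, so $\EE\rho_K^2(G)\le\EE\rho_K^2(Z)$ by Jensen's inequality.

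\subsection{Organization}

Section~\ref{sec:main} contains the algorithm and the proof of the main theorem. Section~\ref{sec:iterative} treats the estimator of \cite{neykov-type2}. Section~\ref{sec:remarks} records some consequences, and Section~\ref{sec:discussion} concludes.

\section{Conditional Algorithm}\label{sec:main}

We observe $Y=\mu+\xi$ with $\mu\in K$, and in this section assume only that
\begin{align}\label{eq:noise}
\EE\xi=0,\qquad \EE\xi\xi\T\le\sigma^2I.
\end{align}
This includes the model of \cite{neykov-type2}, in which the coordinates of $\xi$ are i.i.d.\ and sub-Gaussian with parameter $\sigma^2$. We measure all errors in units of
\begin{align*}
\Delta:=16\,T^2\eta^{\star2}.
\end{align*}
The first lemma is the only place where entropy is used.

\begin{lemma}\label{lem:trace}
If $\Sigma\in\cS(K)$ has eigenvalues $\lambda_1,\ldots,\lambda_n$, then $\sum_i(\lambda_i\wedge\sigma^2)\le\Delta$.
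\end{lemma}

\begin{proof}
Work in an orthonormal eigenbasis of $\Sigma$. Let $w_i=\lambda_i\wedge\sigma^2$ and $v=\sum_iw_i$; we may assume $v>0$. Let $G$ have independent coordinates $G_i\sim N(0,w_i)$. For any $z\in\RR^n$, Markov's inequality and a one-dimensional Gaussian integral give
\begin{align}
\PP\big(\|G-z\|_2\le\sqrt v/2\big)
&\le e^{v/(8\sigma^2)}\,\EE e^{-\|G-z\|_2^2/(2\sigma^2)}\nonumber\\
&=e^{v/(8\sigma^2)}\prod_{i=1}^n\frac{e^{-z_i^2/(2\sigma^2+2w_i)}}{\sqrt{1+w_i/\sigma^2}}
\le e^{-v/(8\sigma^2)},\label{eq:smallball}
\end{align}
where the last step uses $1+x\ge e^{x/2}$ on $[0,1]$.

Put $\eta=\sqrt v/(4T)$ and $U=G/(8T)$. Then $\EE\|U\|_2^2=\eta^2/4$, and $\EE\rho_K^2(U)\le1/64$ by \eqref{eq:type}. By Markov's inequality, $U\in K\cap\eta B_2$ with probability at least $1/2$.

Let $M=M(\eta/c,K\cap\eta B_2)$. A maximal packing is a cover and $c\geq4$, so $M$ balls of radius $\eta/4$ cover $K\cap\eta B_2$. Since $8T\cdot\eta/4=\sqrt v/2$, \eqref{eq:smallball} shows that each ball contains $U$ with probability at most $e^{-v/(8\sigma^2)}$. Hence $2M\ge e^{v/(8\sigma^2)}$.

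Also $\eta^2\le\tr\Sigma\le\max_{x\in K}\|x\|_2^2$, so $K$ contains two opposite points of length $\eta$. Thus $M\ge2$, which gives $M^2\ge2M$ and
\begin{align*}
\log M_K^{\operatorname{loc}}(\eta)\ge\log M\ge\frac{v}{16\sigma^2}\ge\frac{\eta^2}{\sigma^2}.
\end{align*}
Therefore $\eta\le\eta^\star$, that is, $v\le\Delta$.
\end{proof}

The set $\cS(K)$ contains $pp\T$ for each $p\in K$. Averaging over the coordinate vectors of length $r$ shows that it also contains $(r^2/n)I$. For these matrices the lemma reads
\begin{align}\label{eq:special}
\|p\|_2^2\wedge\sigma^2\le\Delta\quad(p\in K),\qquad\qquad r^2\wedge n\sigma^2\le\Delta.
\end{align}

We now give the algorithm. Let $N=1+\lceil4n\log(1+R^2/r^2)\rceil$.

\begin{algorithm}[ht]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\caption{Near-optimal linear estimator}\label{alg:main}
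\begin{algorithmic}[1]
\REQUIRE $r,R,\sigma$ and a QFM oracle $\cO_K$, always called with $q=r^2/(NR^2)$
\ENSURE A matrix $A$; the estimator is $\hat\mu=AY$
\STATE \textbf{if} $n\sigma^2\le r^2$ \textbf{then return} $A=I$
\STATE $\Sigma\leftarrow0$
\LOOP
\STATE $V\leftarrow\sigma^2I+\Sigma$,\quad $A\leftarrow\Sigma V^{-1}$,\quad $t\leftarrow3(1+\lfloor\tr A\rfloor)$,\quad $p\leftarrow\cO_K(V^{-1})$
\STATE \textbf{if} $p\T V^{-1}p\le t$ \textbf{then return} $A$
\STATE $\Sigma\leftarrow(1-1/t)\Sigma+pp\T/t$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Whether or not the calls succeed, $\Sigma$ stays in $\cS(K)$. The matrix $A=I-\sigma^2V^{-1}$ is symmetric and satisfies $0\le A\le I$.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} stops after at most $N$ oracle calls.
\end{lemma}

\begin{proof}
An update replaces $V$ by $V_-+pp\T/t$, where $V_-=V-\Sigma/t=(I-A/t)V$. Since $\prod_i(1-x_i)\ge1-\sum_ix_i$ for $x_i\in[0,1]$,
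\begin{align*}
\det V_-\ge\Big(1-\frac{\tr A}{t}\Big)\det V\ge\frac23\det V.
\end{align*}
Moreover $0<V_-\le V$, so $p\T V_-^{-1}p\ge p\T V^{-1}p>t$. Hence
\begin{align*}
\det(V_-+pp\T/t)=(1+p\T V_-^{-1}p/t)\det V_-\ge\frac43\det V.
\end{align*}
Initially $\det V=\sigma^{2n}$. Since $\tr\Sigma\le R^2$ and $n\sigma^2>r^2$, at all times
\begin{align*}
\det V\le(\tr V/n)^n\le\sigma^{2n}(1+R^2/r^2)^n.
\end{align*}
As $\log(4/3)>1/4$, there are at most $N-1$ updates.
\end{proof}

\begin{lemma}\label{lem:output}
The output of Algorithm~\ref{alg:main} always satisfies $\sigma^2\tr A\le\Delta$. If all oracle calls succeed, it also satisfies $\max_{x\in K}x\T(I-A)x\le6\kappa\Delta$.
\end{lemma}

\begin{proof}
If $n\sigma^2\le r^2$, then $A=I$ and \eqref{eq:special} gives the claim. Otherwise, by Lemma~\ref{lem:trace},
\begin{align*}
\sigma^2\tr A=\sum_i\frac{\sigma^2\lambda_i}{\sigma^2+\lambda_i}\le\sum_i(\lambda_i\wedge\sigma^2)\le\Delta.
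\end{align*}
In particular $\sigma^2t\le3\sigma^2+3\Delta$. By the stopping rule, $\sigma^2V^{-1}\le I$ and \eqref{eq:special}, the last point $p$ satisfies
\begin{align*}
\sigma^2p\T V^{-1}p\le\|p\|_2^2\wedge(3\sigma^2+3\Delta)\le3(\|p\|_2^2\wedge\sigma^2)+3\Delta\le6\Delta.
\end{align*}
Since $I-A=\sigma^2V^{-1}$, the success of the last call gives the second claim.
\end{proof}

The main theorem now follows from the bias--variance decomposition.

\begin{theorem}\label{thm:main}
Let $K$ be an origin-symmetric convex body with $rB_2\subseteq K\subseteq RB_2$ and a QFM oracle of factor $\kappa$, and let the noise satisfy \eqref{eq:noise}. Algorithm~\ref{alg:main} performs $O(n\log(2R/r))$ iterations, each consisting of one oracle call and $O(n^3)$ arithmetic operations. The estimator $\hat\mu=AY$ satisfies
\begin{align*}
\sup_{\mu\in K}\EE\|\hat\mu-\mu\|_2^2\le128\,\kappa\,T_2(K)^2\,\eta^{\star2}.
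\end{align*}
\end{theorem}

\begin{proof}
The iteration count is Lemma~\ref{lem:time}. The matrix $A$ is independent of $\xi$ and $0\le A\le I$, so
\begin{align}\label{eq:biasvar}
\EE\|AY-\mu\|_2^2=\EE\|(I-A)\mu\|_2^2+\EE\|A\xi\|_2^2\le\EE\big[\mu\T(I-A)\mu+\sigma^2\tr A\big].
\end{align}
If $n\sigma^2\le r^2$, then $A=I$ and the right side is at most $\Delta$. Otherwise $r^2\le\Delta$ by \eqref{eq:special}. Some call fails with probability at most $Nq=r^2/R^2$, and even then $\mu\T(I-A)\mu\le R^2$. By Lemma~\ref{lem:output}, the right side of \eqref{eq:biasvar} is at most $6\kappa\Delta+r^2+\Delta\le8\kappa\Delta$.
\end{proof}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
The bound in \cite[Theorem 2.14]{neykov-type2} is a constant times $\Upsilon(K)\eta^{\star2}$, where
\begin{align*}
\Upsilon(K)=\big(1\vee2\sqrt2\,T\overline\kappa^{1/2}\vee2C\sqrt{\Lambda_K}\big)^2,\qquad
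\Lambda_K=1+\big\lceil\log_c(\sqrt2\,T\overline\kappa^{1/2})\big\rceil.
\end{align*}
Here $C$ is an absolute constant, and $\overline\kappa$ is the largest oracle factor over a sequence of bodies that starts with $K$. Thus $\Upsilon(K)\ge8\overline\kappa T^2\ge8\kappa T^2$, and our bound is at most $16\Upsilon(K)\eta^{\star2}$. Since $\log(1/q)\lesssim\log(2nR/r)$, our running time is polynomial whenever $\log(R/r)$ is. No growth condition on $\kappa$ or $T$ is needed.
\end{remark}

\section{The Iterative Estimator}\label{sec:iterative}

We now deduce the same guarantee for Algorithm~3 of \cite{neykov-type2}. The noise is as in that paper: its coordinates are i.i.d.\ with $\EE e^{\lambda\xi_i}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\RR$. The subgradient and contraction calculations below follow the original. Lemma~\ref{lem:output} replaces its arguments about entropy and widths.

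A \emph{weak projection} $\Pi_H^\epsilon(z)$ onto a convex body $H$ is a point $p\in H$ with $\|z-p\|_2\le\|z-z_0\|_2+\epsilon$, where $z_0$ is the exact projection. For $\nu\in H$ and $u\ge\|z-\nu\|_2$,
\begin{align}\label{eq:weak}
\|p-\nu\|_2\le u+\sqrt{\epsilon^2+2\epsilon u}\le(\sqrt u+\sqrt\epsilon)^2.
\end{align}
Indeed, convexity gives $\|z_0-\nu\|_2\le u$ and $\|p-z_0\|_2^2\le\|z-p\|_2^2-\|z-z_0\|_2^2\le\epsilon^2+2\epsilon u$.

The algorithm involves two sufficiently large absolute constants $L$ and $C$. With $b=1+\sqrt3$, any fixed $L>2b^2$ and $C\ge3L$ will do. Put
\begin{align*}
\delta_j=2R\,(2b^2/L)^{j-1},\qquad K_j=K\cap(\delta_j/2)B_2.
\end{align*}
Let $\kappa_j\le\overline\kappa$ be the factor of the QFM oracle for $K_j$. If $n\sigma^2\le r^2$, the output is $Y$. Otherwise $\hat\mu_1=0$, and round $j$ has two parts.

\begin{enumerate}
\item[(a)] Set $m=\lceil\delta_j^2/(C^2\sigma^2)\rceil\wedge n$ and $\cF=\{X:0\le X\le I,\ \tr X=n-m\}$. If $m=n$, let $X_j=0$. Otherwise set $\gamma=1/(\kappa_jC^2)$, $\ell=\lceil4(n-m)/\gamma^2\rceil$ and $X^{(1)}=(1-m/n)I$. For $k=1,\ldots,\ell$, let
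\begin{align*}
p_k=\cO_{K_j}(X^{(k)}),\qquad\gamma_k=\gamma/\|p_k\|_2^2,
\end{align*}
and let $X^{(k+1)}$ be the Frobenius projection of $X^{(k)}-\gamma_kp_kp_k\T$ onto $\cF$. The calls use $q=\ell^{-1}(1+\delta_j^3/\sigma^3)^{-1}$. Let $X_j=\sum_{k\le\ell}\gamma_kX^{(k)}/\sum_{k\le\ell}\gamma_k$.
\item[(b)] With $A_j=(I-X_j)^{1/2}$, set
\begin{align*}
\bar\mu_{j+1}=\Pi_{K_j}^{\delta_j/L}\big(A_j(Y-\hat\mu_j)/2\big),\qquad
\hat\mu_{j+1}=\Pi_K^{2b\delta_j/L}(\hat\mu_j+2\bar\mu_{j+1}).
\end{align*}
\end{enumerate}
The output is $\hat\mu_J$. Of the stopping rule we use only that $J$ is deterministic, $J\lesssim\log(2R/r)$ and $\delta_J\le2r\vee C\sigma$. Each round makes $O(n\overline\kappa^2)$ oracle calls and spectral decompositions, and two weak projections. Given $\rho_K$, the latter take polynomial time by the ellipsoid method \cite[Theorem 2.5.9]{dadush}.

\begin{theorem}[{\cite[Theorem 2.14]{neykov-type2}}]\label{thm:iterative}
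For every $\mu\in K$, the output $\hat\mu$ of this procedure satisfies
\begin{align*}
\EE\|\hat\mu-\mu\|_2^2\lesssim\overline\kappa\,T_2(K)^2\eta^{\star2}\le\Upsilon(K)\eta^{\star2}.
\end{align*}
\end{theorem}

\begin{proof}
We first use \eqref{eq:special}. If $n\sigma^2\le r^2$, the risk is at most $n\sigma^2\le\Delta$. Otherwise $r^2\le\Delta$ and $\hat\mu\in K$. If in addition $\sigma^2>\Delta$, then $K\subseteq\sqrt\Delta B_2$ and the loss is at most $4\Delta$. So assume $r^2\vee\sigma^2\le\Delta$, and put $D=C\sqrt{6\overline\kappa\Delta}$. Then $D\ge2r\vee C\sigma\ge\delta_J$.

Write $a_j=\|\hat\mu_j-\mu\|_2$. Call round $j$ \emph{good} if its oracle calls succeed and $\|A_j\xi\|_2\le\delta_j/L$, and \emph{bad} otherwise.

\medskip
\noindent\textbf{Step 1: If $\delta_j>D$, round $j$ is good and $a_j\le\delta_j$, then $a_{j+1}\le\delta_{j+1}$.}
Let $f(X)=\max_{x\in K_j}x\T Xx$. We claim that $f(X_j)\le2\delta_j^2/C^2$. This is clear for $m=n$, so let $m<n$. Let $A$ be the output of Algorithm~\ref{alg:main} run with an exact maximizer as its oracle; this matrix is used only in the analysis. By Lemma~\ref{lem:output}, $\tr A\le\Delta/\sigma^2\le m$ and
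\begin{align*}
X^\star:=\frac{n-m}{n-\tr A}(I-A)\in\cF,\qquad f(X^\star)\le6\Delta\le\gamma\delta_j^2.
\end{align*}
Projection onto $\cF$ does not increase the distance to $X^\star$, so
\begin{align*}
\|X^{(k+1)}-X^\star\|_F^2\le\|X^{(k)}-X^\star\|_F^2-2\gamma_k\big(f(X^{(k)})/\kappa_j-f(X^\star)\big)+\gamma^2.
\end{align*}
Sum over $k$, using $\|X^{(1)}-X^\star\|_F^2\le4(n-m)\le\ell\gamma^2$, the bound $\gamma_k\ge\gamma/\delta_j^2$ and the convexity of $f$. This gives $f(X_j)/\kappa_j\le f(X^\star)+\gamma\delta_j^2\le2\gamma\delta_j^2$, as claimed.

Now $\nu=(\mu-\hat\mu_j)/2$ lies in $K_j$, and $(I-A_j)^2\le I-A_j^2=X_j$. Hence
\begin{align*}
\|A_j(Y-\hat\mu_j)/2-\nu\|_2\le\|(I-A_j)\nu\|_2+\tfrac12\|A_j\xi\|_2\le\frac{\sqrt2\,\delta_j}{C}+\frac{\delta_j}{2L}\le\frac{\delta_j}{L}.
\end{align*}
The first bound in \eqref{eq:weak}, used twice, gives $\|\bar\mu_{j+1}-\nu\|_2\le b\delta_j/L$ and then $a_{j+1}\le2b^2\delta_j/L=\delta_{j+1}$.

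\medskip
\noindent\textbf{Step 2: If $\delta_j>D$, round $j$ is bad with probability $\lesssim\sigma^3/\delta_j^3$.}
Condition on $A_j$, which is independent of $\xi$ and has $\tr A_j^2=m$. The usual linearization with an independent $g\sim N(0,I)$, as in \cite{hkz}, gives
\begin{align*}
\EE e^{\|A_j\xi\|_2^2/(4\sigma^2)}=\EE e^{\langle A_jg,\xi\rangle/(\sqrt2\sigma)}\le\EE e^{\|A_jg\|_2^2/4}=\det(I-A_j^2/2)^{-1/2}\le e^{m/2}.
\end{align*}
Since $\delta_j>C\sigma$, we have $m/2\le\delta_j^2/(C^2\sigma^2)\le\delta_j^2/(8L^2\sigma^2)$. By Markov's inequality and a union bound over the calls, the round is bad with probability at most $e^{-\delta_j^2/(8L^2\sigma^2)}+\sigma^3/\delta_j^3\lesssim\sigma^3/\delta_j^3$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Let $s\le J$ be the first index such that $\delta_s\le D$ or round $s$ is bad. Since $a_1\le\delta_1$, Step 1 gives $a_s\le\delta_s$. In every round $2\|\bar\mu_{j+1}\|_2\le\delta_j$ and $2b\delta_j/L\le\delta_j$, so \eqref{eq:weak} gives $\sqrt{a_{j+1}}\le\sqrt{a_j}+2\sqrt{\delta_j}$. Summing this geometric series from $s$ yields $a_J\lesssim\delta_s$. By Step 2,
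\begin{align*}
\EE a_J^2\lesssim\EE\delta_s^2\lesssim D^2+\sum_{j:\,\delta_j>D}\frac{\sigma^3}{\delta_j}\lesssim D^2+\frac{\sigma^3}{D}\lesssim D^2\lesssim\overline\kappa\,T^2\eta^{\star2}.
\end{align*}
The comparison with $\Upsilon(K)$ is in Remark~\ref{rem:compare}.
\end{proof}

\section{Some Remarks}\label{sec:remarks}

The Kolmogorov width of $K$ is $d_m(K)=\min_P\max_{x\in K}\|x-Px\|_2$, the minimum being over orthogonal projections of rank $m$. Under $N(0,\sigma^2I)$ noise, the best estimator $PY$ of rank $m$ has worst-case risk $\sigma^2m+d_m(K)^2$. It is conjectured in \cite[Remark 2.3]{neykov-type2} that for some $m$ this is at most $\operatorname{poly}(T_2(K))\,\eta^{\star2}$. The conjecture holds with a quadratic polynomial.

\begin{corollary}\label{cor:proj}
Every origin-symmetric convex body $K$ satisfies
\begin{align*}
\min_{0\le m\le n}\big\{\sigma^2m+d_m(K)^2\big\}\le224\,T_2(K)^2\eta^{\star2}.
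\end{align*}
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} with an exact maximizer. Let $P$ project onto the eigenvectors of $A$ with eigenvalue at least $1/2$. Then $P\le2A$ and $I-P\le2(I-A)$. For $m=\tr P$, Lemma~\ref{lem:output} gives $\sigma^2m\le2\Delta$ and $d_m(K)^2\le12\Delta$.
\end{proof}

With an approximate oracle, the same rounding at most doubles the right side of \eqref{eq:biasvar}. It therefore gives an efficient projection estimator with risk at most $256\kappa T^2\eta^{\star2}$.

\begin{remark}[Concrete bodies]
Suppose $\rho_K$ can be evaluated in polynomial time and is invariant under permutations and sign changes of the coordinates. Then \cite[Theorem 7.12]{bln} provides a QFM oracle for $K$ with $\kappa\lesssim T^6\log^4(eT)$. Theorem~\ref{thm:main} gives risk $\lesssim T^8\log^4(eT)\,\eta^{\star2}$. The corresponding factor in \cite{neykov-type2} is $T^{12}\log^4(eT)$, the extra $T^4$ being the cost of building oracles for intersections with balls.
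\end{remark}

\begin{remark}[Bit complexity]
For rational $\sigma^2,r,R$, Algorithm~\ref{alg:main} can be run in exact rational arithmetic. Replace each oracle output $p$ by a point $p'$ of a fixed rational grid with $\|p'-p/2\|_2\le r/(4\sqrt\kappa)$. Then $p'\in K$. With $Q=\max_{x\in K}x\T Xx$ we have $X\le(Q/r^2)I$, so on success $\|X^{1/2}p'\|_2\ge\frac14\sqrt{Q/\kappa}$. Thus $\kappa$ grows by a factor of at most $16$. Each update multiplies a common denominator of the entries of $\Sigma$ by the integer $t\le3n$, so all numbers have polynomial length.
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof separates the two assumptions on $K$. Type 2 bounds the variance of every ridge estimator built from $\cS(K)$, and the QFM oracle finds one whose bias is also small. As in the original theorem, the oracle is a hypothesis. We have not revisited its construction, nor the robust and regression results of \cite{neykov-type2}.

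Two quantitative questions remain. We do not know whether the power of $T_2(K)$ in Corollary~\ref{cor:proj} is the best possible. We also do not know whether an efficient estimator can improve on the product $\kappa\,T_2(K)^2$ given only a QFM oracle of factor $\kappa$.

\begin{thebibliography}{99}

\bibitem{bln} V.~Bhattiprolu, E.~Lee and A.~Naor. A framework for quadratic form maximization over convex sets through nonconvex relaxations. In \emph{Proc.\ 53rd ACM Symposium on Theory of Computing}, 2021. Theorem numbers refer to the full version.

\bibitem{ckj} R.~Camilleri, J.~Katz-Samuels and K.~Jamieson. High-dimensional experimental design and kernel bandits. In \emph{Proc.\ 38th International Conference on Machine Learning}, 2021.

\bibitem{carl} B.~Carl. Inequalities of Bernstein--Jackson-type and the degree of compactness of operators in Banach spaces. \emph{Ann.\ Inst.\ Fourier}, 35(3):79--118, 1985.

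\bibitem{dadush} D.~Dadush. \emph{Integer Programming, Lattice Algorithms, and Deterministic Volume Estimation}. PhD thesis, Georgia Institute of Technology, 2012.

\bibitem{dlm} D.~L. Donoho, R.~C. Liu and B.~MacGibbon. Minimax risk over hyperrectangles, and implications. \emph{Ann.\ Statist.}, 18(3):1416--1437, 1990.

\bibitem{fedorov} V.~V. Fedorov. \emph{Theory of Optimal Experiments}. Academic Press, 1972.

\bibitem{hkz} D.~Hsu, S.~M. Kakade and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron.\ Commun.\ Probab.}, 17(52):1--6, 2012.

\bibitem{jn} A.~Juditsky and A.~Nemirovski. Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. \emph{Ann.\ Statist.}, 46(4):1603--1629, 2018.

\bibitem{khachiyan} L.~G. Khachiyan. Rounding of polytopes in the real number model of computation. \emph{Math.\ Oper.\ Res.}, 21(2):307--320, 1996.

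\bibitem{kw} J.~Kiefer and J.~Wolfowitz. The equivalence of two extremum problems. \emph{Canad.\ J.\ Math.}, 12:363--366, 1960.

\bibitem{neykov-rate} M.~Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans.\ Inform.\ Theory}, 69(2):1244--1260, 2023.

\bibitem{neykov-type2} M.~Neykov. Polynomial-time near-optimal estimation over certain type-2 convex bodies. arXiv:2512.22714.

\bibitem{neykov-sym} M.~Neykov. Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554.

\bibitem{pinsker} M.~S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. \emph{Problems Inform.\ Transmission}, 16(2):120--133, 1980.

\bibitem{wynn} H.~P. Wynn. The sequential generation of $D$-optimum experimental designs. \emph{Ann.\ Math.\ Statist.}, 41(5):1655--1664, 1970.

\bibitem{zhang13} L.~Zhang. Nearly optimal minimax estimator for high-dimensional sparse linear regression. \emph{Ann.\ Statist.}, 41(4):2149--2175, 2013.

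\bibitem{zhang26} L.~Zhang. Sharp worst-case minimax risk bounds for projected nearest neighbor estimators. arXiv:2612.45530.

\end{thebibliography}

\end{document}
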